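\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lct}{\mathrm{lct}}

\begin{document}

\title[Lipschitz potentials and log canonical thresholds]
{Lipschitz potentials and log canonical thresholds on group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Delcroix's formulas for the log canonical threshold of an
invariant singular metric, and for the alpha invariant, on a polarized Fano
compactification of a reductive group. The convex potential of such a metric is globally
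Lipschitz. This lets us replace integrability by boundedness, which is then decided by
a single separating hyperplane.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give an elementary proof of the two main results of
Delcroix's article \cite{Del17}. They concern a connected complex reductive group $G$,
with maximal compact subgroup $K$ and Weyl group $W$, and a smooth
$G\times G$-equivariant compactification $X$ of $G$ with an ample linearized line bundle
$L$. The first result recovers the log canonical threshold of a singular metric $h$ from
a convex set $N(h)$, its Newton body.

\begin{thma}
Suppose that $X$ is Fano. Let $P$ and $Q$ be the polytopes of $L$ and $-K_X$, and let $H$
be the convex hull of the $W$-orbit of the sum of the positive roots. Every
$K\times K$-invariant, non-negatively curved singular hermitian metric $h$ on $L$
satisfies
\[
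\lct(h)=\sup\{c>0 ;\ 2H+2cP\subset cN(h)+2Q\}.
\]
\end{thma}

The second computes the infimum of these thresholds, which is Tian's invariant
\cite{Tia87}. We write $P^W$ for the set of points of $P$ fixed by $W$, and
$Q\ominus H=\{m ;\ m+H\subset Q\}$.

\begin{thmb}
Under the same assumptions,
\[
\alpha_{K\times K}(L)=\sup\{c>0 ;\ c(P+(-P^W))\subset Q\ominus H\}.
\]
\end{thmb}

The proof in \cite{Del17} extends the Batyrev--Tschinkel metric from a toric subvariety
to $X$, and uses the $KAK$ formula to obtain an integral over a Weyl chamber. The chamber
is cut into smooth cones on which the integrand is log-concave. Guenancia's integrability
criterion \cite{Gue12} is applied on each cone, and the answers are reassembled by a
calculus of Newton sets relative to cones, based on infimal convolution.

Other approaches to the alpha invariant have appeared since. Li and Zhu \cite{LZ21} use
support functions to compute the thresholds of invariant linear systems, where everything
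is piecewise linear. They reach the alpha invariant, also for non-Fano $X$, through
Demailly's approximation theorem \cite[Appendix A]{CS08}. Valuative descriptions of
equivariant alpha invariants are given by Golota \cite{Gol19} and, for spherical
varieties, by Yin \cite{Yin24}. To our knowledge these works do not reprove Theorem A
for arbitrary singular metrics.

We work with one function on the whole Cartan space,
\[
f_c=cu+v_{2Q}-v_{2H+2cP},
\]
where $u$ is the convex potential of $h$ and $v_A$ is the support function of $A$. The
threshold is governed by the integrability of $e^{-f_c}$. The function $f_c$ need not be
convex, but it is Lipschitz, and Theorem A follows from three observations.
\begin{itemize}
\item The inclusion in Theorem A says exactly that $f_c$ is bounded below.
\item If $e^{-f_c}$ is integrable, then $f_c$ is bounded below, because it is Lipschitz.
\item If $f_c$ is bounded below, then $e^{-f_{tc}}$ is integrable for $0<t<1$, because
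$f_0$ is homogeneous and $X$ has finite volume.
\end{itemize}
Thus we need no fan, no integrability criterion for convex functions, no Legendre
transform, no special reference metric and no approximation theorem. The argument never
has to pass to the interior or the closure of $N(h)$. Besides the definition of the
polytopes, it uses only textbook results, all stated in Section~\ref{sec:gc}.

Several ideas are borrowed. From \cite{Del17} we keep the convex potential and its Newton
body, the use of the $KAK$ formula with a translation away from the walls, and the
reduction of Theorem B to linear potentials. The estimate of smooth potentials by sums of
characters is standard in toric geometry, and a version of it is used in \cite{LZ21}.
Guenancia's proof also uses a separating hyperplane, and he notes, as a consequence of
his theorem, that integrability implies boundedness for toric plurisubharmonic functions
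\cite[Section 1.3]{Gue12}. Here that implication is proved directly and takes the place
of the criterion.

\section{Group compactifications}
\label{sec:gc}

\subsection{Notation and polytopes}

Fix a maximal torus $T$ of $G$ such that $S=T\cap K$ is the maximal compact subgroup of
$T$. Put $\fa=i\,\mathrm{Lie}(S)$, and equip it with a Euclidean norm and the Lebesgue
measure $dx$. The characters $\chi^m$ of $T$ are indexed by a lattice $M\subset\fa^*$,
with $\chi^m(\exp x)=e^{m(x)}$. Let $\Phi^+$ be a system of positive roots, $2\rho$ their
sum, and $\fa^+$ the closed positive Weyl chamber.

The support function of a polytope $A\subset\fa^*$ is $v_A(x)=\max_{m\in A}m(x)$. It is
convex, Lipschitz and positively homogeneous, and $v_{A+cB}=v_A+cv_B$ for $c\geq0$. Each
element of the orbit $W\cdot2\rho$ has the form $\sum_{\alpha\in\Phi^+}\pm\alpha$, so
\begin{equation}
\label{eq:H}
v_{2H}=4\rho\quad\text{on }\fa^+.
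\end{equation}

Throughout, $X$ is a projective manifold with a $G\times G$-action and a dense Zariski
open orbit identified with $G$, on which $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. The line bundle
$L$ is ample and $G\times G$-linearized. A non-zero vector $\xi\in L_e$ gives the
left-invariant trivialization $s(g)=(g,e)\cdot\xi$ of $L$ over $G$.

The closure $Z$ of $T$ in $X$ is a toric manifold. The \emph{polytope} $P$ of $L$ is by
definition that of the ample toric line bundle $L|_Z$, and it is $W$-stable
\cite[Section 2]{AB04}. Explicitly, $P$ is the lattice polytope whose lattice points are
the $m\in M$ for which $\chi^ms|_T$ extends holomorphically to $Z$. These sections have
no common zero on $Z$, since ample toric line bundles are globally generated
\cite[Section 3.4]{Ful93}. When $X$ is Fano, $Q$ is the polytope of $-K_X$ with its
natural linearization.

\subsection{Classical results}

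We use the polar decomposition of $G$ and of its Haar measure.

\begin{prop}[{\cite[Theorem 7.39]{Kna02}, \cite[Proposition 5.28]{Kna86}}]
\label{KAK}
We have $G=K\exp(\fa^+)K$. Given a Haar measure $dg$, there is $\kappa>0$ such that
\[
\int_GF\,dg=\kappa\int_{\fa^+}F(\exp x)J(x)\,dx,
\qquad J(x)=\prod_{\alpha\in\Phi^+}\sinh^2\alpha(x),
\]
for every measurable $K\times K$-invariant function $F\geq0$.
\end{prop}

We also use two basic properties of plurisubharmonic (psh) functions.

\begin{prop}[{\cite[Chapter I, 5.13 and 5.24]{Dem}}]
\label{psh}
\leavevmode
\begin{enumerate}
\item A psh function on $\mathbb{C}^r$ which depends only on $\mathrm{Re}\,z$, and is not
identically $-\infty$, is a finite convex function of $\mathrm{Re}\,z$.
\item Let $Y$ be a nowhere dense analytic subset of a complex manifold. A psh function on
the complement of $Y$ which is locally bounded above near $Y$ has a unique psh extension
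across $Y$.
\end{enumerate}
\end{prop}

\section{Convex potentials}

The local potentials of a singular hermitian metric $h$ on $L$ are the locally integrable
functions $-\ln|\sigma|_h^2$, where $\sigma$ runs over the local holomorphic
trivializations. The metric is \emph{non-negatively curved} if they are psh. Let
$\mathcal{M}$ be the set of $K\times K$-invariant, non-negatively curved singular metrics
on $L$.

To any $K\times K$-invariant metric $h$ we attach the functions
\[
\phi=-\ln|s|_h^2\quad\text{on }G,
\qquad u=\phi\circ\exp\quad\text{on }\fa.
\]
For $h\in\mathcal{M}$, the function $u$ is called the \emph{convex potential} of $h$.
If $k_1,k_2\in K$, then
$s(k_1gk_2)=(k_1,k_2^{-1})(g,e)(k_2,k_2)\cdot\xi$, and by compactness of $K$ the element
$(k_2,k_2)$ acts on $L_e$ by a scalar of modulus one. Hence $\phi$ is
$K\times K$-invariant. As every element of $W$ is represented in $K$, the function $u$ is
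$W$-invariant.

Fix a smooth $K\times K$-invariant metric $h_0$ on $L$, obtained by averaging, with
attached functions $\phi_0$ and $u_0$. Any $h\in\mathcal{M}$ can be written
$h=e^{-\psi}h_0$. The function $\psi$ is upper semicontinuous on $X$, hence bounded above,
and $\psi=\phi-\phi_0$ on $G$.

\begin{lem}
\label{growth}
\leavevmode
\begin{enumerate}
\item The function $u_0-v_{2P}$ is bounded.
\item For $h\in\mathcal{M}$, the function $u$ is finite, convex and Lipschitz, and
$u\leq v_{2P}+C$ for some constant $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\sum_{m\in P\cap M}|\chi^ms|_{h_0}^2$ is continuous and positive on the
compact space $Z$, so its logarithm is bounded. At $\exp x$ this logarithm equals
$\ln\bigl(\sum_{m\in P\cap M}e^{2m(x)}\bigr)-u_0(x)$, and the largest term of the finite
sum is $e^{v_{2P}(x)}$.

(2) The function $\phi\circ\exp$ is psh on $\mathrm{Lie}(T)=\fa\oplus i\fa$ and invariant
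under translation by $i\fa$. It is not identically $-\infty$, since otherwise $\phi$
would be so on $G=K\exp(\fa)K$. By Proposition~\ref{psh}, $u$ is finite and convex. Since
$\psi$ is bounded above, (1) gives $u\leq v_{2P}+C$. For $x,y\in\fa$ and $t\geq1$,
convexity now yields
\[
u(x+y)-u(x)\leq\frac{u(x+ty)-u(x)}{t}\leq v_{2P}(y)+\frac{v_{2P}(x)+C-u(x)}{t}.
\]
Letting $t\to\infty$, we get $u(x+y)-u(x)\leq v_{2P}(y)$, so $u$ is Lipschitz.
\end{proof}

\section{Newton bodies}

\begin{defn}
For a convex function $f:\fa\to\mathbb{R}$, let $N(f)$ be the convex set of all
$m\in\fa^*$ such that $f-m$ is bounded below. The \emph{Newton body} of $h\in\mathcal{M}$
is $N(h)=N(u)$.
\end{defn}

Clearly $N(cf)=cN(f)$ for $c>0$. For a polytope $B$ we have $N(v_B)=B$, because a
positively homogeneous function $v_B-m$ is bounded below only if it is non-negative. The
next lemma contains all the convex duality that we need.

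\begin{lem}
\label{sandwich}
Let $f:\fa\to\mathbb{R}$ be convex and let $A,B\subset\fa^*$ be polytopes. Then
$f+v_B-v_A$ is bounded below if and only if $A\subset N(f)+B$.
\end{lem}

\begin{proof}
Assume the inclusion, and write a vertex $a$ of $A$ as $m+b$ with $m\in N(f)$ and
$b\in B$. Then $f+v_B-a\geq f-m$ is bounded below. The minimum of these functions over
the finitely many vertices is $f+v_B-v_A$.

Conversely, assume $f+v_B-v_A\geq-C$ and let $a\in A$. The concave function $g=a-v_B-C$
satisfies $g\leq f$. The open convex subsets $\{t>f(x)\}$ and $\{t<g(x)\}$ of
$\fa\times\mathbb{R}$ are therefore disjoint, and some hyperplane separates them. Both
sets project onto $\fa$, so the hyperplane is the graph of an affine function
$m+\lambda$, with $m\in\fa^*$ and $\lambda\in\mathbb{R}$. Thus
\[
a-v_B-C\leq m+\lambda\leq f.
\]
The right inequality gives $m\in N(f)$, and the left one gives $a-m\in N(v_B)=B$.
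\end{proof}

\section{Log canonical thresholds}

In this section $X$ is Fano and $h=e^{-\psi}h_0$ belongs to $\mathcal{M}$. We first
transfer the problem to $\fa$, then prove Theorem A.

\subsection{Reduction to an integral on $\fa$}

The threshold of $h$ at a point is the supremum of the $c>0$ such that $e^{-c\varphi}$ is
integrable near that point, where $\varphi$ is a local potential of $h$. The
\emph{log canonical threshold} $\lct(h)$ is the infimum of these numbers over $X$. All
suprema are taken in $[0,+\infty]$.

Fix a smooth $K\times K$-invariant volume form $dV$ on $X$. Since $X$ is compact,
$\varphi-\psi$ is locally bounded and $\psi$ is bounded above, the integral
$\int_Xe^{-c\psi}dV$ is finite for $0\leq c<\lct(h)$ and infinite for $c>\lct(h)$.

For $c\geq0$, set
\[
f_c=cu+v_{2Q}-v_{2H+2cP}=c(u-v_{2P})+v_{2Q}-v_{2H}.
\]
This function is $W$-invariant, and it is Lipschitz by Lemma~\ref{growth}.

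\begin{prop}
\label{reduction}
For $c\geq0$, the integral $\int_Xe^{-c\psi}dV$ is finite if and only if
$\int_{\fa}e^{-f_c}dx$ is finite.
\end{prop}

\begin{proof}
The form $dV$ is a smooth invariant metric on $-K_X$. Let $\phi_1$ and $u_1$ be the
functions attached to it. The left-invariant trivialization of $-K_X$ over $G$ defines a
Haar measure $dg$, and $dV=e^{-\phi_1}dg$ on $G$. As $X\setminus G$ has measure zero,
Proposition~\ref{KAK} gives
\[
\int_Xe^{-c\psi}dV=\kappa\int_{\fa^+}e^{-c(u-u_0)-u_1}J\,dx.
\]
By Lemma~\ref{growth}(1), applied to $L$ and to $-K_X$, this is finite exactly when
$\int_{\fa^+}e^{-l}J\,dx$ is, where $l=c(u-v_{2P})+v_{2Q}$.

Choose $\gamma\in\fa^+$ with $\alpha(\gamma)\geq1$ for all $\alpha\in\Phi^+$. From
$\sinh t\leq e^t\leq\sinh(t+1)$ for $t\geq0$, we get
$J(x)\leq e^{4\rho(x)}\leq J(x+\gamma)$ on $\fa^+$. Since $l$ is Lipschitz, we also have
$e^{-l(x)}\leq Ce^{-l(x+\gamma)}$ for some constant $C$. Hence
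\[
\int_{\fa^+}e^{-l}J\,dx\leq\int_{\fa^+}e^{-l+4\rho}dx
\leq C\int_{\gamma+\fa^+}e^{-l}J\,dx\leq C\int_{\fa^+}e^{-l}J\,dx.
\]
By \eqref{eq:H} and $W$-invariance, the second integral equals
$|W|^{-1}\int_{\fa}e^{-f_c}dx$.
\end{proof}

\subsection{Proof of Theorem A}

It suffices to establish the following statement.

\begin{thm}
\label{main}
For every $c>0$,
\[
c<\lct(h)\ \Longrightarrow\ 2H+2cP\subset cN(h)+2Q\ \Longrightarrow\ c\leq\lct(h).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{sandwich}, with $f=cu$, $A=2H+2cP$ and $B=2Q$, the inclusion holds if and
only if $f_c$ is bounded below.

Suppose $c<\lct(h)$, so that $e^{-f_c}$ is integrable by Proposition~\ref{reduction}. Let
$\Lambda$ be a Lipschitz constant for $f_c$, and $\omega$ the volume of the unit ball of
$\fa$. Integrating over the unit ball centered at any $y\in\fa$ gives
\[
\omega\,e^{-f_c(y)-\Lambda}\leq\int_{\fa}e^{-f_c}dx<\infty.
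\]
So $f_c$ is bounded below.

Suppose now that $f_c\geq-C$, and let $0<t<1$. We have $f_{tc}=tf_c+(1-t)f_0$, and
$f_0=v_{2Q}-v_{2H}$ is positively homogeneous. Therefore
\[
\int_{\fa}e^{-f_{tc}}dx\leq e^{tC}\int_{\fa}e^{-f_0((1-t)x)}dx
=\frac{e^{tC}}{(1-t)^{\dim\fa}}\int_{\fa}e^{-f_0}dx.
\]
The last integral is finite by Proposition~\ref{reduction} for the exponent $0$, because
$X$ has finite volume. The same proposition for the exponent $tc$ now gives
$tc\leq\lct(h)$. We conclude by letting $t\to1$.
\end{proof}

\section{Alpha invariants}

\subsection{Proof of Theorem B}

By definition, $\alpha_{K\times K}(L)=\inf_{h\in\mathcal{M}}\lct(h)$. As in \cite{Del17},
the point is that the smallest Newton bodies are the points of $2P^W$. We construct the
corresponding metrics directly from characters of $G$.

\begin{lem}
\label{points}
For every $h\in\mathcal{M}$, the set $N(h)$ meets $2P^W$. For every $p\in2P^W$, there is
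$h_p\in\mathcal{M}$ with $N(h_p)=\{p\}$.
\end{lem}

\begin{proof}
The convex set $N(h)$ is non-empty, since a finite convex function has an affine
minorant. It is $W$-stable because $u$ is $W$-invariant, and it lies in $N(v_{2P})=2P$ by
Lemma~\ref{growth}. Averaging any of its points over $W$ gives a point of
$N(h)\cap2P^W$.

Let $p\in2P^W$. Being fixed by $W$, the form $p$ vanishes on the coroots. It is therefore
a real linear combination of weights of characters $\chi_j$ of the torus $G/[G,G]$, say
$p(x)=\sum_ja_j\ln|\chi_j(\exp x)|$. The function $\phi_p=\sum_ja_j\ln|\chi_j|$ is
pluriharmonic and $K\times K$-invariant on $G$. Since $p\leq v_{2P}$,
Lemma~\ref{growth}(1) shows that $\phi_p-\phi_0$ is bounded above on $\exp(\fa)$, hence
on $G$.

Consider the metric $e^{-(\phi_p-\phi_0)}h_0$ on $L|_G$. In any local trivialization of
$L$ on $X$, its potential is psh on $G$ and locally bounded above near $X\setminus G$. By
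Proposition~\ref{psh} these potentials have unique psh extensions. Uniqueness ensures
that the extensions define a metric $h_p$ on $L$, and that $h_p$ is
$K\times K$-invariant. Its convex potential is $p$, so $N(h_p)=\{p\}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $c>0$, the condition $c(P+(-P^W))\subset Q\ominus H$ can be rewritten as
\begin{equation}
\label{eq:all}
2H+2cP\subset cp+2Q\quad\text{for all }p\in2P^W.
\end{equation}
If $c<\alpha_{K\times K}(L)$, the first implication of Theorem~\ref{main}, applied to each
$h_p$, gives \eqref{eq:all}. Conversely, assume \eqref{eq:all}. For every
$h\in\mathcal{M}$ the set $N(h)$ contains some $p\in2P^W$, so the second implication
gives $c\leq\lct(h)$. Hence $c\leq\alpha_{K\times K}(L)$.
\end{proof}

\subsection{Without the Fano assumption}

The ampleness of $-K_X$ was used only to see that $u_1-v_{2Q}$ is bounded. For arbitrary
$X$, choose an integer $k\geq0$ such that $kL-K_X$ is ample, and let $Q_k$ be its
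polytope for the tensor product linearization. Lemma~\ref{growth}(1), applied to this
bundle, shows that $ku_0+u_1-v_{2Q_k}$ is bounded. So $u_1$ differs by a bounded function
from $v_{2Q_k}-v_{2kP}$, which is again $W$-invariant, Lipschitz and positively
homogeneous. The proofs above then apply to
\[
f_c=cu+v_{2Q_k}-v_{2(H+kP)+2cP}.
\]
Theorems A and B therefore hold on every smooth polarized group compactification, with
$Q$ replaced by $Q_k$ and $H$ by $H+kP$. For the alpha invariant, a formula in this
generality was obtained by Li and Zhu \cite{LZ21}.

\end{document}
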